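\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\T}{{\mathbb T}}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\tr}{\mathrm{trace}\,}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the asymptotic formulas for a class of Toeplitz + Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor and Ehrhardt found the asymptotics of $\det(T_n(a)+H_n(b))$ when $a$ is the product of an even Fisher-Hartwig symbol with zeros and poles and a non-even regular function, and $b$ is tied to $a$ in one of four ways. We give a short proof under the same hypotheses. The regular factors are switched on gradually, and the constant comes from Liouville's formula for a matrix differential equation. The necessary stability result is derived from Hilbert's inequality.
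\end{abstract}

\section{Introduction}

Averages over the orthogonal and symplectic groups lead to determinants of the form
\[
D_n(a,b)=\det\left(a_{j-k}+b_{j+k+1}\right)_{j,k=0,\dots,n-1},
\]
where $a_k$ and $b_k$ are the Fourier coefficients of two integrable functions on the unit circle $\T$. The classical cases are those in which $b=\phi_0a$ and
\[
\mbox{(i) }\ \phi_0=1,\qquad \mbox{(ii) }\ \phi_0=-1,\qquad
\mbox{(iii) }\ \phi_0=z,\qquad \mbox{(iv) }\ \phi_0=-z\iv .
\]
For smooth $a$ the asymptotics as $n\to\iy$ are of Szeg\H{o} type \cite{BE1,BE2}. For even symbols with Fisher-Hartwig singularities they were found by Deift, Its, and Krasovsky \cite{DIK}. A Riemann-Hilbert approach to more general pairs of symbols is developed in \cite{GI}.

Basor and Ehrhardt \cite{BE} went beyond the even case in the presence of zeros and poles. To describe their symbols, let $\tau_1,\dots,\tau_R$ be distinct points of the open upper half circle and put $\Sigma=\{1,-1,\tau_1,\bar\tau_1,\dots,\tau_R,\bar\tau_R\}$. Let
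\begin{equation}\label{w}
w(z)=\prod_{\tau\in\Sigma}|z-\tau|^{2\al_\tau},\qquad
\al_{\bar\tau}=\al_\tau,\qquad |\Re\al_\tau|<1/2,
\end{equation}
with complex exponents, and consider
\begin{equation}\label{ab}
a=c\,w,\qquad b=\phi_0\,c\,d\,w.
\end{equation}
Here $c$ and $d$ belong to the Besov class $B^1_1$, do not vanish, and have winding number zero. Moreover, $d(z)d(1/z)=1$ and $d(\pm1)=1$. The main result of \cite[Sect.~8]{BE} is that in each of the cases (i)--(iv)
\[
D_n(a,b)\sim G[c]^n\,n^p\,E_0\,E
\]
with explicit constants. The part $n^pE_0$ is the asymptotics of $D_n(w,\phi_0w)$ and is taken from \cite{DIK}. The work consists in showing that $c$ and $d$ contribute $G[c]^nE$. We give a simpler proof of this result, which is stated in full as Theorem \ref{t.main}.

The proof in \cite{BE} has three main ingredients. The first is a separation theorem, which expresses $E$ through operator determinants. The second is the evaluation of these determinants, by means of several earlier determinant formulas and analytic continuation. The third is the stability of a sequence of finite sections. It is quoted from separate work, and it involves a general stability theory, Mellin convolution operators, and an invertibility criterion for Toeplitz + Hankel operators.

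Our approach is to replace $c$ and $d$ by $c^t$ and $d^t$, $0\le t\le1$. After multiplication by triangular matrices we obtain bounded operators $B(t)$ which satisfy
\[
\dot B=LB+BR,\qquad L+R\ \mbox{ trace class}.
\]
The finite sections of $B$ satisfy the truncated equation, up to an error which is small in trace norm. Hence Liouville's formula gives the existence and the value of the constant at the same time,
\[
E=\exp\int_0^1\tr(L+R)\,dt,
\]
and the integrand is an explicit linear function of $t$. Stability is needed only at $t=0$, where it follows from Hilbert's inequality. No operator determinants occur. As in \cite{BE}, we quote \cite{DIK} for $c=d=1$ only. Otherwise we use just the boundedness of the Riesz projection with power weights and standard facts about $B^1_1$ and trace class operators.

Several of the ideas have earlier sources. The use of weighted spaces and of triangular factors is due to B\"ottcher and Silbermann \cite{BS1}. The multiplicative property in Lemma \ref{l.mult}, and the resulting formulas (\ref{inv}) and (\ref{fac}), appear for smooth symbols in \cite{BE2} (for $d=1$). Our stability proof extends to conjugate pairs of jumps an argument of Ehrhardt for jumps at $\pm1$ \cite[Sect.~3.3]{E}; the pairing is the one in Power's description of the essential spectrum \cite{Po}. The estimate of the error term in Section \ref{s.sep} plays the same role as the corner estimates in \cite[Sect.~5]{BE}. Differentiating a determinant along a family of symbols is a familiar device, see for instance \cite{W,BE2,DK,KR}, and Lemma \ref{l.conj} is an infinitesimal form of the Helton-Howe-Pincus formula.

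The paper is organized as follows. Section 2 contains the preliminaries, and Section 3 introduces the operators $B(t)$. In Section 4 we prove stability and a trace formula. The differential equation is treated in Section 5 and the constant is computed in Section 6. Section 7 gives the final asymptotics. The last section, which is not needed for them, shows that the general separation theorem of \cite{BE} follows from the same argument.

\section{Preliminaries}

We write $\tilde u(z)=u(1/z)$ and call $u$ even if $\tilde u=u$. Let $P$ be the Riesz projection and let $Jx=z\iv\tilde x$. The Toeplitz and Hankel operators
\[
T(u)=PuP,\qquad H(u)=PuJP
\]
have the matrices $(u_{j-k})$ and $(u_{j+k+1})$ with respect to $1,z,z^2,\dots$. We put $M(a,b)=T(a)+H(b)$. Let $P_n$ be the projection onto the first $n$ coefficients, and let $Q_n=P-P_n$. For an operator $X$ we denote the $n\times n$ matrix $P_nXP_n$ by $X_n$. The sequence $X_n$ is \emph{stable} if for large $n$ the inverses exist and are uniformly bounded. The trace norm is denoted by $\|\cdot\|_1$.

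By Peller's theorem \cite[Ch.~6]{Pe}, $B^1_1$ consists of the functions $\ell$ for which
\[
\|\ell\|_{B^1_1}=|\ell_0|+\|H(\ell)\|_1+\|H(\tilde\ell)\|_1<\iy,
\]
the operators acting on the Hardy space $H^2$. It is a Banach algebra which is invariant under $P$ and in which the trigonometric polynomials are dense. Both $\sum|\ell_k|$ and $\sup|k\ell_k|$ are bounded by a multiple of the norm. The functions $c$ and $d$ have logarithms in $B^1_1$ \cite[Sect.~10.24]{BS2}, and $\log d$ can be chosen odd. Thus
\[
c=G[c]\,e^{f+\tilde g},\qquad d=e^{h-\tilde h},\qquad G[c]=\exp[\log c]_0,
\]
where $f,g,h\in B^1_1$ have only Fourier coefficients of positive index. We put
\[
c_+=e^f,\qquad c_-=e^{\tilde g},\qquad d_+=e^h,\qquad s=f+h,\qquad
\br xy=\sum_{k\ge1}kx_ky_k .
\]
Similarly $w=w_+w_-$, where
\begin{equation}\label{om}
w_+=\prod_{\tau\in\Sigma}(1-z/\tau)^{\al_\tau}=e^\omega,\qquad
w_-=\tilde w_+,\qquad
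\omega_k=-\frac1k\sum_{\tau\in\Sigma}\al_\tau\bar\tau^k\quad(k\ge1).
\end{equation}
The quotients $|w_\pm|/|w|^{1/2}$ are bounded and bounded away from zero.

For $j=-1,0,1$ let $L^2_j$ be the $L^2$-space on $\T$ with weight $|w|^j$. The Riesz projection is bounded on $L^2$ with any weight $\prod|z-\tau|^{\beta_\tau}$, $-1<\beta_\tau<1$ (see \cite{HMW}). So it is bounded on $L^2_j$. Its image $H^2_j$ is the closure of the polynomials, and $H^2_0=H^2$. Since $w$ is even, $J$ is an isometry of $L^2_j$. Consequently $T(u)$ and $H(u)$ are bounded from $H^2_j$ to $H^2_k$ whenever $|u|\le C|w|^{(j-k)/2}$. All products of operators below are compositions of such bounded maps. From $P+JPJ=I$ we obtain the usual identities
\begin{equation}\label{TH}
T(uv)=T(u)T(v)+H(u)H(\tilde v),\qquad H(uv)=T(u)H(v)+H(u)T(\tilde v).
\end{equation}
If $\tilde u$ and $y$ have no Fourier coefficients of negative index, they give
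\begin{equation}\label{tri}
T(u)T(v)T(y)=T(uvy),\qquad T(u)H(v)T(y)=H(uv\tilde y).
\end{equation}
In particular, $T(w_\pm):H^2_j\to H^2_{j-1}$ is invertible with inverse $T(w_\pm\iv)$ for $j=0,1$.

\begin{lemma}\label{l.tc}
If $\ell\in B^1_1$, then $H(\ell)$ is trace class on each $H^2_j$. Its trace norm is at most $C\|\ell\|_{B^1_1}$ and its trace is $\sum_{k\ge0}\ell_{2k+1}$.
\end{lemma}
\begin{proof}
By (\ref{tri}) we have $H(\ell)=T(w_-^{-j})H(\ell)T(w_+^{j})$, where the middle factor acts on $H^2$. This gives the estimate. The value of the trace is clear for trigonometric polynomials and follows in general by density.
\end{proof}

We abbreviate $M(u)=M(u,\phi_0u)$. Note that $M(1)=I+P_1$ in case (iii) and $M(1)=I$ in the other cases.

\begin{lemma}\label{l.mult}
If $v$ is even, then $M(uv)=M(u)M(1)\iv M(v)$.
\end{lemma}
\begin{proof}
Put $S=I+\phi_0J$, so that $M(u)=PuSP$. Call $y$ symmetric if $\phi_0Jy=y$. Every function $Sx$ is symmetric, and so is its product with an even function. If $\phi_0=\pm z^\nu$, symmetry means that $y_k=\pm y_{\nu-1-k}$ for all $k$. In each of the four cases it follows that a symmetric $y$ is determined by $Py$ (in case (iv) one has $y_{-1}=0$). Hence $y=SM(1)\iv Py$, since both sides are symmetric and have the same image under $P$. Take $y=vSx$ with $x=Px$, multiply by $u$, and apply $P$.
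\end{proof}

\section{Passing to bounded operators}

Dividing $c$ by $G[c]$ divides $D_n(a,b)$ by $G[c]^n$. In all proofs we may therefore assume that $G[c]=1$. For $0\le t\le1$ put $c^t=e^{t(f+\tilde g)}$, $d^t=e^{t(h-\tilde h)}$, and
\[
A(t)=M(c^tw,\phi_0c^td^tw),\qquad a_+=e^{tf}w_+,\qquad a_-=e^{t\tilde g}w_- .
\]
Then
\begin{equation}\label{B}
B(t)=T(a_+)\iv A(t)\,T(a_-)\iv:\quad H^2\to H^2_1\to H^2_{-1}\to H^2
\end{equation}
is a bounded operator on $H^2$. The left factor is lower triangular, the right factor is upper triangular, and both have unit diagonal. Hence $\det B_n(t)=\det A_n(t)$, and in particular
\begin{equation}\label{det}
\det B_n(0)=D_n(w,\phi_0w),\qquad \det B_n(1)=D_n(a,b).
\end{equation}

By Lemma \ref{l.mult}, $A(0)=M(w)$ has the two-sided inverse $M(1)\iv M(1/w)M(1)\iv$, which differs from $M(1/w)$ by an operator of finite rank. Using (\ref{tri}) we conclude that $B(0)$ is invertible and that
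\begin{equation}\label{inv}
B(0)\iv=I+H(\sigma)+F,\qquad \sigma=\phi_0\,w_-/w_+,
\end{equation}
where $F$ has finite rank.

\section{Two operator theoretic results}

We begin with stability. The point is that the parts of $H(\sigma)$ which come from different jumps are asymptotically orthogonal.

\begin{proposition}\label{p.stab}
The sequence $B_n(0)$ is stable.
\end{proposition}
\begin{proof}
Write $X=B(0)\iv$. By the Schur complement formula
\[
B_n(0)\iv=P_nXP_n-P_nXQ_n(Q_nXQ_n)\iv Q_nXP_n,
\]
it is enough to show that $Q_nXQ_n$ has a uniformly bounded inverse on the image of $Q_n$ for large $n$. We identify this image with $\ell^2$, and we write $o(1)$ for operators which tend to zero in norm.

The function $\sigma$ is piecewise smooth. Its one-sided limits at $\tau\in\Sigma$ are $\sigma(\tau\pm0)=\rho_\tau e^{\pm i\pi\al_\tau}$ with certain constants $\rho_\tau$, and $\sigma\tilde\sigma=1$ implies that $\rho_\tau\rho_{\bar\tau}=1$. Two integrations by parts give
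\[
\sigma_k=\sum_{\tau\in\Sigma}\rho_\tau\sin(\pi\al_\tau)\,\frac{\bar\tau^k}{\pi k}+O(k^{-2}).
\]
Put $m=2n+1$. The matrix of $Q_nH(\sigma)Q_n$ is $(\sigma_{j+k+m})$, and the remainder term contributes $O(1/n)$ in Hilbert-Schmidt norm. So by (\ref{inv}), $Q_nXQ_n=I+Y+o(1)$ with
\[
Y=\sum_{\tau\in\Sigma}\rho_\tau\sin(\pi\al_\tau)\,\Gamma_\tau,\qquad
\Gamma_\tau=\left(\frac{\bar\tau^{\,j+k+m}}{\pi(j+k+m)}\right)_{j,k\ge0}.
\]
We have $\Gamma_\tau^*=\Gamma_{\bar\tau}$, and $\|\Gamma_\tau\|\le1$ by Hilbert's inequality. If $\tau\tau'\ne1$, then Abel summation gives
\[
\left|(\Gamma_\tau\Gamma_{\tau'})_{jk}\right|
=\frac1{\pi^2}\left|\sum_{l\ge0}\frac{(\tau\tau')^{-l}}{(j+l+m)(k+l+m)}\right|
\le\frac{C}{(j+m)(k+m)},
\]
so that $\Gamma_\tau\Gamma_{\tau'}=o(1)$. It follows that
\[
Y^2=\sum_{\tau\in\Sigma}\sin^2(\pi\al_\tau)\,\Gamma_\tau\Gamma_\tau^*+o(1),
\]
and that the product of any two different terms of this sum is $o(1)$. Therefore
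\[
I-Y^2=\prod_{\tau\in\Sigma}\left(I-\sin^2(\pi\al_\tau)\,\Gamma_\tau\Gamma_\tau^*\right)+o(1).
\]
Each factor is a normal operator whose spectrum lies on the segment from $1$ to $\cos^2(\pi\al_\tau)$. This segment does not contain zero, because $|\Re\al_\tau|<1/2$ implies $\Re\cos(\pi\al_\tau)>0$. Thus $I-Y^2$ has a uniformly bounded inverse for large $n$. The same is then true for $I+Y$, whose inverse is $(I-Y)(I-Y^2)\iv$, and hence for $Q_nXQ_n$.
\end{proof}

The second result will be used to compute traces. For an operator $X$ on one of the spaces $H^2_j$ we write
\[
X\simeq[\ell,\kappa]
\]
if $\ell\in B^1_1$ and $X-T(\ell)$ is trace class with trace $\kappa$.

\begin{lemma}\label{l.conj}
Let $u=e^q$ or $u=e^qw_+$, where $q\in B^1_1$ has only Fourier coefficients of positive index. If $X\simeq[\ell,\kappa]$, then
\begin{align}
T(u)\iv XT(u)&\simeq[\ell,\ \kappa+\br{\log u}{\tilde\ell}],\label{c1}\\
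T(\tilde u)XT(\tilde u)\iv&\simeq[\ell,\ \kappa+\br{\log u}{\ell}],\label{c2}
\end{align}
whenever the product is defined on one of the spaces $H^2_j$.
\end{lemma}
\begin{proof}
A similarity preserves the trace, so we may assume that $X=T(\ell)$. By (\ref{TH}) and (\ref{tri}),
\begin{align*}
T(u)\iv T(\ell)T(u)-T(\ell)&=T(u\iv)H(u)H(\tilde\ell),\\
T(\tilde u)T(\ell)T(\tilde u)\iv-T(\ell)&=H(\ell)H(u)T(\tilde u\iv).
\end{align*}
By Lemma \ref{l.tc} these operators are trace class and their traces depend continuously on $\ell\in B^1_1$. So do the two brackets, since $k[\log u]_k$ is bounded. It remains to consider monomials. The first operator vanishes unless $\ell=z^{-m}$, $m\ge1$. In that case $H(z^m)$ reverses the first $m$ basis vectors and annihilates the others, and the trace is
\[
\sum_{i=0}^{m-1}\sum_{k=0}^{i}[u\iv]_k\,u_{m-k}
=\sum_{k=0}^{m-1}[u\iv]_k\,(m-k)u_{m-k}
=[zu'/u]_m=m[\log u]_m .
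\]
This proves (\ref{c1}). The matrix of the second operator for $\ell=z^m$ is the transpose of that of the first for $\ell=z^{-m}$, which gives (\ref{c2}).
\end{proof}

\section{Separation by a differential equation}\label{s.sep}

Call a bounded operator $C$ on $H^2$ \emph{thin} if $\|Cz^n\|+\|C^*z^n\|\to0$ as $n\to\iy$. The thin operators form a norm closed subspace which contains the compact operators and the Hankel operators with bounded symbols. This subspace is invariant under left and right multiplication by $T(\ell)$, $\ell\in B^1_1$, as one sees by approximating $\ell$ by trigonometric polynomials. In the next result $B(t)$ is an arbitrary family of operators.

\begin{proposition}\label{p.liou}
Let $L(t)=T(\ell)+K(t)$ and $R(t)=-T(\ell)+K'(t)$ for $0\le t\le1$, where $\ell\in B^1_1$ and where $K,K'$ are trace class on $H^2$ and continuous in trace norm. Suppose that $B(t)$ is norm differentiable, that
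\[
\dot B=LB+BR,
\]
and that $B(0)-I$ is thin. Then there are $n\times n$ matrices $\Delta_n$ with $\|\Delta_n\|_1\to0$ such that
\[
\det B_n(1)=(1+o(1))\,\exp\Big(\int_0^1\tr(L+R)\,dt\Big)\,\det\big(B_n(0)+\Delta_n\big).
\]
If $B_n(0)$ is stable, then $\Delta_n$ can be omitted.
\end{proposition}
\begin{proof}
The operator $C=B-I$ solves the linear equation $\dot C=LC+CR+(K+K')$. The Picard iteration for this equation stays in the subspace of thin operators, so $C(t)$ is thin for every $t$. Passing to finite sections we obtain
\[
\dot B_n=L_nB_n+B_nR_n+Z_n,\qquad Z_n=P_nLQ_nCP_n+P_nCQ_nRP_n .
\]

We claim that $\int_0^1\|Z_n\|_1\,dt\to0$. Up to the order of rows and columns, $P_nT(\ell)Q_n$ and $Q_nT(\ell)P_n$ are submatrices of $H(\tilde\ell)$ and $H(\ell)$. Their trace norms are thus at most $\|\ell\|_{B^1_1}$. Hence $\|Z_n(t)\|_1$ is uniformly bounded, and it suffices to prove convergence for fixed $t$. The terms containing $KQ_n$ and $Q_nK'$ tend to zero in trace norm. In the other two terms the bound just given allows us to replace $\ell$ by a trigonometric polynomial, of degree $m$ say. Then $Q_n$ can be replaced by $P_{n+m}-P_n$, and the two terms have trace norm at most
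\[
\|\ell\|_\iy\sum_{k=n}^{n+m-1}\big(\|C^*z^k\|+\|Cz^k\|\big)\to0 .
\]
This proves the claim.

Now let $U(t)$ and $V(t)$ be the $n\times n$ matrices defined by
\[
\dot U=L_nU,\qquad \dot V=VR_n,\qquad U(0)=V(0)=I .
\]
The norms of $U^{\pm1}$ and $V^{\pm1}$ are at most $\exp\int_0^1(\|L\|+\|R\|)\,dt$, independently of $n$. The derivative of $U\iv B_nV\iv$ is $U\iv Z_nV\iv$. Therefore
\[
B_n(1)=U(1)\big(B_n(0)+\Delta_n\big)V(1),\qquad \|\Delta_n\|_1\to0 .
\]
By Liouville's formula and dominated convergence,
\[
\det U(1)V(1)=\exp\int_0^1\tr(L_n+R_n)\,dt\ \to\ \exp\int_0^1\tr(L+R)\,dt .
\]
Finally, if $B_n(0)$ is stable, then $\|B_n(0)\iv\Delta_n\|_1\to0$ and so $\det(I+B_n(0)\iv\Delta_n)\to1$.
\end{proof}

\section{Computation of the constant}

To treat the four cases together we put $\mu_\pm=\mp\phi_0(\pm1)/2$. Thus $(\mu_+,\mu_-)$ equals
\[
\textstyle
\mbox{(i) }\ (-\frac12,\frac12),\qquad \mbox{(ii) }\ (\frac12,-\frac12),\qquad
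\mbox{(iii) }\ (-\frac12,-\frac12),\qquad \mbox{(iv) }\ (\frac12,\frac12).
\]

\begin{theorem}\label{t.sep}
Let $a$ and $b$ be given by (\ref{w}) and (\ref{ab}). Then
\[
\lim_{n\to\iy}\frac{D_n(a,b)}{G[c]^n\,D_n(w,\phi_0w)}=E,
\]
where
\begin{align}
E&=\exp\sum_{k\ge1}k\Big([\log c]_k[\log c]_{-k}-\frac12\big([\log c]_k+[\log d]_k\big)^2\Big)\nonumber\\
&\quad\times\big(c_+(1)d_+(1)\big)^{-\mu_+}\big(c_+(-1)d_+(-1)\big)^{-\mu_-}
\prod_{\tau\in\Sigma}c_-(\tau)^{-\al_\tau}d_+(\tau)^{\al_\tau}.\label{E}
\end{align}
The powers are defined by means of the logarithms $f$, $\tilde g$, and $h$.
\end{theorem}
\begin{proof}
We apply Proposition \ref{p.liou} to the operators (\ref{B}). The sequence $B_n(0)$ is stable by Proposition \ref{p.stab}. The operator $C=I-B(0)\iv$ is thin by (\ref{inv}), and hence so is $B(0)-I=B(0)C=CB(0)$. It remains to find $L$ and $R$.

Put $\eta=s+\tilde s$ and $u=e^{t(g-s)}$. By (\ref{tri}),
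\begin{equation}\label{fac}
A(t)=T(\tilde u)\,M(e^{t\eta}w)\,T(e^{-th}).
\end{equation}
Since $e^{t\eta}w$ is even, Lemma \ref{l.mult} shows that the derivative of the middle factor is $NM(e^{t\eta}w)$ with $N=M(\eta)M(1)\iv$. Hence
\[
\dot A=XA-AT(h),\qquad X=T(\tilde g-\tilde s)+T(\tilde u)NT(\tilde u)\iv,
\]
where $X$ acts on $H^2_{-1}$ and $T(h)$ on $H^2_1$. It follows that $\dot B=LB+BR$ with
\[
L=T(a_+)\iv X\,T(a_+)-T(f),\qquad R=-T(a_-)T(h)T(a_-)\iv-T(\tilde g).
\]

The difference $N-T(\eta)$ equals $H(\phi_0\eta)$, except that in case (iii) we must subtract the rank one operator $\frac12M(\eta)P_1$, whose trace is $\eta_0=0$. By Lemma \ref{l.tc} we thus have $N\simeq[\eta,\lambda]$ with
\[
\lambda=\sum_{k\ge0}[\phi_0\eta]_{2k+1}=-\mu_+s(1)-\mu_-s(-1).
\]
Using (\ref{c2}), (\ref{c1}), and (\ref{c2}) in turn we obtain
\begin{align*}
X&\simeq[\,\tilde g+s,\ \lambda+t\br{g-s}{s}\,],\\
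L&\simeq[\,\tilde g+h,\ \lambda+t\br{g-s}{s}+\br{tf+\omega}{g}\,],\\
R&\simeq[\,-\tilde g-h,\ -\br{tg+\omega}{h}\,].
\end{align*}
The formulas in the proof of Lemma \ref{l.conj} show that each trace class part is a sum of products of a fixed trace class operator with norm continuous factors. So these parts are continuous in trace norm, and Proposition \ref{p.liou} applies with $\ell=\tilde g+h$. Since $s-h=f$,
\[
\tr(L+R)=t\big(2\br fg-\br ss\big)+\lambda+\br{\omega}{g-h}.
\]
In view of (\ref{det}), the limit in question exists and equals
\[
\exp\Big(\br fg-\frac12\br ss+\lambda+\br{\omega}{g-h}\Big).
\]
This is (\ref{E}), because (\ref{om}) and $\al_{\bar\tau}=\al_\tau$ give
\[
\br\omega{g-h}=\sum_{\tau\in\Sigma}\al_\tau\big(h(\tau)-\tilde g(\tau)\big).
\]
\end{proof}

\section{The asymptotics in the four cases}

Write $\al^\pm$ for the exponents at $\pm1$ and $\al_r$ for the exponent at $\tau_r$ and $\bar\tau_r$. Put $\gamma=\al^++\al^-+\mu_++\mu_-$, and let $\delta=2$ in case (iii) and $\delta=0$ otherwise. Theorem 1.25 of \cite{DIK}, for a symbol without jumps and without a smooth factor, states that
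\begin{equation}\label{dik}
D_n(w,\phi_0w)\sim n^pE_0,
\end{equation}
where
\[
p=\frac12\big((\al^+)^2+(\al^-)^2\big)+\mu_+\al^++\mu_-\al^-+\sum_r\al_r^2
\]
and, with $G(\cdot)$ denoting the Barnes function,
\begin{align*}
E_0&=2^{\,\delta-\gamma(\gamma-1)/2+\sum\al_r^2}\;
\frac{\pi^{(\al^++\al^-)/2}\,G(1+\mu_+)\,G(1+\mu_-)}{G(1+\mu_++\al^+)\,G(1+\mu_-+\al^-)}
\prod_r\frac{G(1+\al_r)^2}{G(1+2\al_r)}\\
&\quad\times\prod_r|1-\tau_r^2|^{-\al_r^2}\,|1-\tau_r|^{-2\al_r(\al^++\mu_+)}\,
|1+\tau_r|^{-2\al_r(\al^-+\mu_-)}\\
&\quad\times\prod_{j<k}|\tau_j-\tau_k|^{-2\al_j\al_k}\,|\tau_j-\bar\tau_k|^{-2\al_j\al_k}.
\end{align*}
Combining (\ref{dik}) with Theorem \ref{t.sep} we arrive at the result of Basor and Ehrhardt.

\begin{theorem}\label{t.main}
Let $w$ be given by (\ref{w}), with complex exponents satisfying $|\Re\al_\tau|<1/2$. Let $c,d\in B^1_1$ be nonvanishing with winding number zero, and let $d\tilde d=1$ and $d(\pm1)=1$. Then in each of the cases (i)--(iv),
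\[
D_n(cw,\,\phi_0cdw)\sim G[c]^n\,n^p\,E_0\,E,\qquad n\to\iy,
\]
with $p$ and $E_0$ as above and $E$ given by (\ref{E}).
\end{theorem}

Inserting the four values of $(\mu_+,\mu_-)$ gives formulas (1)--(4) of \cite[Sect.~8]{BE}.

\section{The general separation theorem}

Theorem 5.1 of \cite{BE} concerns arbitrary bounded symbols. There stability is a hypothesis and the constant is left as an operator determinant. We show that this theorem also follows from Proposition \ref{p.liou}. We do not repeat the evaluation of the determinant for other parameters given in \cite[Sect.~6]{BE}, which Theorem \ref{t.main} does not require.

All operators now act on $H^2$. Let $\phi,\psi\in L^\iy(\T)$ and let $T(\psi)$ be invertible. As is well known, $\psi\iv$ is then bounded and $T(\psi\iv)$ is invertible. Put
\[
A=T(\psi)\iv M(1,\phi)\,T(\psi\iv)\iv,\qquad
\hat A=T(\psi)\iv M(c,cd\phi)\,T(\psi\iv)\iv .
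\]

\begin{theorem}
If $A_n$ is stable, then
\[
\lim_{n\to\iy}\frac{\det\hat A_n}{G[c]^n\det A_n}
=e^{\br fg}\,\det\Big(T(cd_+)\iv\hat A\,T(d_+)A\iv\Big).
\]
\end{theorem}

The factor $e^{\br fg}$ is the product of the first two determinants in \cite[Thm.~5.1]{BE}.

\begin{proof}
By (\ref{TH}) and (\ref{tri}), $M(c,cd\phi)T(d_+)$ equals $T(cd_+)M(1,\phi)$ plus a trace class operator. Moreover, $T(cd_+)$ and $T(d_+)$ commute modulo trace class with all Toeplitz operators, and hence with their inverses. Thus $A'=T(cd_+)\iv\hat AT(d_+)$ differs from $A$ by a trace class operator.

Next we check that
\[
A-I=T(\psi)\iv\big(H(\phi)+H(\psi)H(\tilde\psi\iv)\big)T(\psi\iv)\iv
\]
is thin. As the adjoint has the same form, we need only show that $H(v)T(\chi)\iv z^n\to0$ for bounded $v$ and invertible $T(\chi)$. By (\ref{TH}) we have $T(\chi)\iv z^n-T(\chi\iv)z^n\to0$, and $H(v)T(\chi\iv)=H(v\tilde\chi\iv)-T(v)H(\tilde\chi\iv)$ tends to zero on $z^n$. So $A-I$ and $A'-I$ are thin.

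Now consider
\[
B(t)=T(e^{-tf})\,T(e^{t\tilde g})\,T(e^{ts})\,A'\,T(e^{-th})\,T(e^{-t\tilde g}).
\]
Then $B(0)=A'$ and $B(1)=T(c_+)\iv\hat A\,T(c_-)\iv$, so that $\det B_n(1)=\det\hat A_n$. Differentiating and using Lemma \ref{l.conj} as before, we find that $\dot B=LB+BR$ with
\[
L\simeq[\,\tilde g+h,\ t\br gs+t\br fg\,],\qquad R\simeq[\,-\tilde g-h,\ -t\br gh\,].
\]
Thus $\tr(L+R)=2t\br fg$, and Proposition \ref{p.liou} yields
\[
\frac{\det\hat A_n}{\det A_n}=(1+o(1))\,e^{\br fg}\det\Big(I+A_n\iv\big((A'-A)_n+\Delta_n\big)\Big).
\]
Stability implies that $A$ is invertible and that $A_n\iv P_n\to A\iv$ strongly \cite[Sect.~7.1]{BS2}. Since $A'-A$ is trace class, the last determinant tends to $\det(A\iv A')=\det(A'A\iv)$.
\end{proof}

\end{document}
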